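\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\def\shifts{\mathfrak{S}}
\def\cF{\mathcal{F}}

\begin{document}

\title[Generic entropy without tilings]{Shifts on amenable groups:
  generic entropy without tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Frisch and Tamuz proved that, on a finitely generated amenable
  group, a generic shift of entropy at least $c$ has entropy exactly
  $c$, and that this remains true inside any strongly-stable
  $G_\delta$ class of shifts. We give a short, self-contained proof,
  valid for every countably infinite amenable group. In place of
  quasi-tilings it uses overlapping translates of a single F{\o}lner
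  set, on which a configuration is rewritten in the order given by a
  proper coloring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a countably infinite amenable group $G$ and a finite alphabet
$A$. The subshifts of $A^G$ form a compact space, in which two shifts
are close when they have the same patterns on a large finite
window. Frisch and Tamuz~\cite{FT} showed, for finitely generated $G$,
that entropy $c$ is generic among the shifts of entropy at least $c$,
and that the same is true within classes such as the transitive or the
weakly mixing shifts. We give a simpler proof of their theorem.

Earlier genericity results for $G=\mathbb{Z}$ are due to
Hochman~\cite{Ho}. Bland, McGoff and Pavlov~\cite{BMP}, extending work
of Desai~\cite{De}, use exact tilings to prove the related fact that
the subsystem entropies of a shift of finite type $X$ are dense in
$[0,h(X)]$. A counterpart for invariant measures was recently obtained
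by Downarowicz, Thouvenot and Weiss~\cite{DTW}.

The proof in~\cite{FT} starts from the multi-scale quasi-tilings of
Ornstein and Weiss~\cite{OW} and from the density and entropy
estimates of Downarowicz, Huczek and Zhang~\cite{DHZ}. It builds a
strongly irreducible shift of quasi-tilings, and lowers entropy by
refilling each tile according to its boundary. A second construction,
which runs through all the possible refilling rules, raises the
entropy again in small steps.

We keep three ideas from that proof: passing to factors of a product
with a strongly irreducible shift, refilling a set while preserving
its boundary, and moving entropy in small steps. But we need no tiling
theorem, and only one construction. We overwrite a configuration on
translates of one F{\o}lner set $F$, using words from a dictionary of
size $\exp(o(|F|))$. These translates may overlap almost entirely: we
ask only that each cover $\delta|F|$ new points. A greedy choice then
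covers all but a $\delta$ fraction of the group, with at most one
translate per $\delta|F|$ points, and so the outcome has low
entropy. The work is done one color class at a time, and stopping
early gives the intermediate entropies.

The greedy choice is the basic step of Ornstein and Weiss, in the
color-by-color form used by Conley et al.~\cite[Lemma~3.3]{CJKMST}.
There the overlaps must be small, so that one pass is only guaranteed
to cover a small fraction of the group, and many scales are
needed. Large overlaps are harmless for us, because our estimates
involve only the number of translates, and never the shape of what
remains visible of each. Greedy selection from overlapping families
also appears in the study of hyperfiniteness~\cite{Lo}. Shifts of
proper colorings are a standard tool; see, e.g., Bernshteyn~\cite{Be}.

\subsection{Definitions and results}
\subsubsection{The space of shifts}
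The group acts on $A^G$ by $[gx](s)=x(g^{-1}s)$. We write $\shifts$
for the set of {\em shifts}, that is, of nonempty closed invariant
subsets of $A^G$. The restriction of $x$ to $K\subset G$ is denoted
$x_K$, and $X_K=\{x_K : x\in X\}$. With the Hausdorff topology
$\shifts$ is compact and metrizable, and the sets $\{Y : Y_K=X_K\}$,
for $K$ finite and nonempty, form a neighborhood basis at $X$.

A shift $Z$, over any finite alphabet, is {\em strongly irreducible}
if there is a finite $R\subset G$ with the following property:
whenever $S,S'\subset G$ are finite and $SR\cap S'=\emptyset$, every
pattern in $Z_S$ and every pattern in $Z_{S'}$ have a common extension
in $Z$. For finitely generated $G$ one can take $R$ to be a ball, which
gives the definition in~\cite{FT}. A class $\cF$ of shifts is {\em
  strongly-stable} if it contains every factor of each of its members,
and contains $X\times Z$ whenever $X\in\cF$ and $Z$ is strongly
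irreducible.

\subsubsection{F{\o}lner sets and entropy}
Fix a F{\o}lner sequence $(F_n)$, so that
$|F_nS\setminus F_n|/|F_n|\to 0$ for every finite $S\subset G$. Since
$G$ is infinite, $|F_n|\to\infty$. The {\em entropy} of a shift is
\begin{align*}
  h(X)=\lim_{n\to\infty}\frac{\log|X_{F_n}|}{|F_n|},
\end{align*}
with natural logarithms. The following fact is well known; its short
proof is recalled in Appendix~\ref{sec:semi}.

\begin{proposition}
  \label{prop:semi}
  The function $h$ is upper semi-continuous on $\shifts$.
\end{proposition}

\subsubsection{Main results}
Let $\shifts^\cF=\shifts\cap\cF$, and let $\shifts^\cF_c$ and
$\shifts^\cF_{\geq c}$ consist of its members of entropy exactly $c$
and at least $c$, respectively. We prove the main theorem
of~\cite{FT} in its general form.

\begin{theorem}[Frisch and Tamuz]
  \label{thm:main}
  Let $\cF$ be a strongly-stable class and let $c\geq 0$. For every
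  $\eps>0$, the members of $\shifts^\cF$ with entropy in $[c,c+\eps)$
  are dense in $\shifts^\cF_{\geq c}$. If $\shifts^\cF$ is a
  $G_\delta$ in $\shifts$, then $\shifts^\cF_c$ is a dense $G_\delta$
  in $\shifts^\cF_{\geq c}$, and in particular is comeagre.
\end{theorem}

Taking $\cF$ to be the class of all shifts shows that entropy $c$ is
generic among all the shifts of entropy at least $c$. The theorem will
follow quickly from the next statement.

\begin{proposition}
  \label{prop:chain}
  Let $X\in\shifts$, let $K\subset G$ be finite and nonempty, and let
  $\eps>0$. There are a strongly irreducible shift $Z$ and factors
  $X^0,X^1,\ldots,X^N\in\shifts$ of $X\times Z$, with $X^0=X$, such
  that
  \begin{enumerate}
  \item $X^j_K=X_K$ for all $j$;
  \item $h(X^N)<\eps$;
  \item $h(X^{j-1})<h(X^j)+\eps$ for $1\leq j\leq N$.
  \end{enumerate}
\end{proposition}

\subsection{Organization and notation}
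Section~\ref{sec:rewriting} constructs the shifts $X^j$ and
proves~(1). Section~\ref{sec:low} proves~(2), and
Section~\ref{sec:fixed} proves~(3) and deduces the theorem. The
appendices prove the two standard facts that we use.

Throughout the proof of Proposition~\ref{prop:chain}, $X$, $K$ and
$\eps$ are fixed, and $\delta\in(0,1)$ is so small that
\begin{align*}
  \eta+\delta<\eps,\qquad\mbox{where }\eta=\delta\log\frac{3|A|}{\delta}.
\end{align*}

\section{Rewriting along a coloring}
\label{sec:rewriting}

\subsection{The dictionary}
For $S\subseteq G$ and $p\in A^S$, let $L(p)\subseteq A^K$ be the set
of $K$-patterns that occur in $p$: these are the maps
$k\mapsto p(tk)$, for $tK\subseteq S$. Note that
$Y_K=\bigcup_{y\in Y}L(y)$ for every shift $Y$.

For a finite $F\subset G$ let
$\partial F=\{f\in F : fK^{-1}K\not\subseteq F\}$. A translate $tK$
that is not contained in $F$ can meet $F$ only in $\partial F$. Call
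$p,q\in A^F$ {\em equivalent} if they agree on $\partial F$ and
$L(p)=L(q)$. Let the {\em dictionary} $W\subseteq A^F$ consist of one
word from each equivalence class, so that
\begin{align*}
  |W|\leq |A|^{|\partial F|}\cdot 2^{|A^K|}.
\end{align*}
Along the F{\o}lner sequence we have $|\partial F|=o(|F|)$ and
$|F|\to\infty$. We can therefore fix an $F$ with
\begin{align}
  \label{eq:F}
  \log\big(3|F|^5|W|\big)\leq\delta^2|F|.
\end{align}
In particular $\delta|F|>1$.

We refer to the translates $gF$ as {\em patches}. To {\em rewrite}
$x\in A^G$ on $gF$ is to replace the pattern $f\mapsto x(gf)$ by the
equivalent word of $W$.

\begin{lemma}
  \label{lem:rewrite}
  If $y$ is obtained by rewriting $x$ on each of a family of disjoint
  patches, then $L(y)=L(x)$.
\end{lemma}
\begin{proof}
  The translates of $K$ that lie inside a given patch of the family
  carry the same set of patterns before and after the rewriting. Any
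  other translate of $K$ meets each patch $gF$ of the family only in
  $g\,\partial F$, so $x$ and $y$ agree on it.
\end{proof}

\subsection{The shift $Z$}
Choose a set $D\supseteq F$ of size $|F|^2$, and let $N=|F|^4$. Call
distinct $g,g'\in G$ adjacent if $gD\cap g'D\neq\emptyset$, that is,
if $g'\in gDD^{-1}$. Let $Z\subseteq\{1,\ldots,N\}^G$ be the set of
proper colorings of this graph; it is closed and invariant. Every
vertex has fewer than $N$ neighbors, so every proper partial coloring
extends, one vertex at a time, to an element of $Z$. Hence $Z$ is
nonempty and strongly irreducible, with $R=DD^{-1}$.

\subsection{The shifts $X^j$}
Given $(x,z)\in X\times Z$, start with $x^0=x$ and
$U_0=\emptyset$. In round $j=1,\ldots,N$, set
\begin{align*}
  C_j&=\{g\in G : z(g)=j\mbox{ and }|gF\setminus U_{j-1}|\geq\delta|F|\},\\
  U_j&=U_{j-1}\cup C_jF,
\end{align*}
and obtain $x^j$ by rewriting $x^{j-1}$ on all the patches $gF$ with
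$g\in C_j$. These patches are disjoint, since $z$ is proper. Thus
$U_j$ is the region covered in the first $j$ rounds. Each patch is
rewritten in full, including the part that was already covered.

These rules commute with left translation. By induction on $j$, the
symbol $x^j(g)$ and the membership of $g$ in $C_j$ and $U_j$ depend on
only finitely many coordinates of $(x,z)$. So $(x,z)\mapsto x^j$ is
continuous and equivariant, and its image $X^j\in\shifts$ is a factor
of $X\times Z$. Clearly $X^0=X$. By Lemma~\ref{lem:rewrite} we have
$L(x^j)=L(x)$, and so $X^j_K=X_K$. This is part~(1) of
Proposition~\ref{prop:chain}.

\section{Low entropy approximation}
\label{sec:low}

To estimate entropy we count patterns on a finite nonempty set
$E\subset G$. Let $E'=EF^{-1}$ be the set of $g$ for which $gF$ meets
$E$, and let $m=|E'D|$. Then $|E|\leq|E'|\leq m$, and $m/|E|\to 1$ as
$E$ runs through the F{\o}lner sequence. Write
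$C=C_1\cup\cdots\cup C_N$.

\begin{claim}
  \label{clm:cover}
  For every $z\in Z$,
  \begin{align*}
    |E\setminus U_N|\leq\delta m
    \qquad\mbox{and}\qquad
    |E'\cap C|\leq\frac{m}{\delta|F|}.
  \end{align*}
\end{claim}
\begin{proof}
  Every $g\in G$ satisfies $|gF\setminus U_N|\leq\delta|F|$: either
  $g\in C$ and this set is empty, or $g$ was rejected in round
  $z(g)$. Each point of $E$ lies in $gF$ for exactly $|F|$ elements
  $g$, all of them in $E'$. Summing over $g\in E'$ thus gives
  $|F|\cdot|E\setminus U_N|\leq\delta|F|\cdot|E'|$, which implies the
  first bound.

  For the second, note that the sets $gF\setminus U_{z(g)-1}$, for
  $g\in E'\cap C$, are disjoint subsets of $E'D$, each of size at
  least $\delta|F|$.
\end{proof}

\begin{claim}
  \label{clm:low}
  $h(X^N)\leq\eta+\delta$.
\end{claim}
\begin{proof}
  For $g\in C$, let $w_g\in W$ be the word written on $gF$ in round
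  $z(g)$. The pattern $x^N_E$ is determined by two partial functions,
  each given together with its domain:
  \begin{itemize}
  \item the restriction of $x$ to $E\setminus U_N$;
  \item the map $g\mapsto(z(g),w_g)$ on $E'\cap C$.
  \end{itemize}
  Indeed, $x^N=x$ outside $U_N$. If $s\in E\cap U_N$, then
  $x^N(s)=w_g(g^{-1}s)$, where $g$ is the unique element of largest
  color among those $g\in E'\cap C$ with $s\in gF$.

  By Claim~\ref{clm:cover} we may count these functions using
  Lemma~\ref{lem:count}, the first with $\alpha=\delta$ and $b=|A|$,
  and the second with $\alpha=1/(\delta|F|)$ and $b=N|W|$. This gives
  \begin{align*}
    \log|X^N_E|
    \leq \eta m+\frac{m}{\delta|F|}\log\big(3N|W|\delta|F|\big)
    \leq(\eta+\delta)m,
  \end{align*}
  where the last step is~\eqref{eq:F}. Divide by $|E|$ and let $E$ run
  through the F{\o}lner sequence.
\end{proof}

\section{Fixed entropy approximation}
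\label{sec:fixed}

It remains to see that a single round cannot remove much entropy.

\begin{claim}
  \label{clm:step}
  $h(X^{j-1})\leq h(X^j)+\eta$ for $1\leq j\leq N$.
\end{claim}
\begin{proof}
  Let $E$, $E'$ and $m$ be as above. The sets $gD$, for
  $g\in E'\cap C_j$, are disjoint subsets of $E'D$, so there are at
  most $m/|F|^2$ such $g$. Hence
  $|E\cap C_jF|\leq m/|F|\leq\delta m$. The pattern $x^{j-1}_E$ is
  determined by $x^j_E$ and the restriction of $x^{j-1}$ to
  $E\cap C_jF$, and so Lemma~\ref{lem:count} gives
  \begin{align*}
    \log|X^{j-1}_E|\leq\log|X^j_E|+\eta m.
  \end{align*}
  Divide by $|E|$ and pass to the limit as before.
\end{proof}

Since $\eta+\delta<\eps$, Claims~\ref{clm:low} and~\ref{clm:step}
complete the proof of Proposition~\ref{prop:chain}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Given $X\in\shifts^\cF_{\geq c}$, a finite nonempty $K$ and
  $\eps>0$, take $X^0,\ldots,X^N$ from
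  Proposition~\ref{prop:chain}. They all lie in $\shifts^\cF$, because
  $\cF$ is strongly-stable. Let $j$ be the largest index with
  $h(X^j)\geq c$; there is one, since $X^0=X$. If $j=N$ then
  $h(X^j)<\eps\leq c+\eps$, and otherwise
  $h(X^j)<h(X^{j+1})+\eps<c+\eps$. As $X^j_K=X_K$, this proves the
  first assertion.

  By that assertion and Proposition~\ref{prop:semi}, each of the sets
  $\{Y\in\shifts^\cF_{\geq c} : h(Y)<c+1/n\}$ is dense and open in
  $\shifts^\cF_{\geq c}$. Their intersection is $\shifts^\cF_c$. If
  $\shifts^\cF$ is a $G_\delta$, then so is its intersection
  $\shifts^\cF_{\geq c}$ with the closed set $\{h\geq c\}$. It is
  therefore a Baire space, and $\shifts^\cF_c$ is a dense $G_\delta$
  in it.
\end{proof}

\appendix

\section{A counting lemma}

\begin{lemma}
  \label{lem:count}
  Let $0<\alpha\leq 1$ and $b\geq 1$. Among the partial functions from
  a set of size at most $m$ to a set of size $b$, at most
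  $(3b/\alpha)^{\alpha m}$ have a domain of size at most $\alpha m$.
\end{lemma}
\begin{proof}
  Their number is at most
  \begin{align*}
    \sum_{k\leq\alpha m}\binom{m}{k}b^k
    \leq\Big(\frac{b}{\alpha}\Big)^{\alpha m}\sum_{k=0}^m\binom{m}{k}\alpha^k
    =\Big(\frac{b}{\alpha}\Big)^{\alpha m}(1+\alpha)^m,
  \end{align*}
  and $1+\alpha\leq 3^\alpha$.
\end{proof}

\section{Semi-continuity of entropy}
\label{sec:semi}

The following is the usual derivation of the infimum rule from
Shearer's inequality; see Downarowicz, Frej and Romagnoli~\cite{DFR}.

\begin{proof}[Proof of Proposition~\ref{prop:semi}]
  Let $X\in\shifts$, and let $E,F\subset G$ be any finite nonempty
  sets. Order $E$, let $\xi$ be a uniformly random element of $X_E$,
  and let $a_s$ be the Shannon entropy of $\xi(s)$ conditioned on the
  earlier coordinates. By the chain rule
  $\sum_{s\in E}a_s=\log|X_E|$. Since dropping conditions cannot
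  decrease entropy, the chain rule also gives
  \begin{align*}
    \sum_{s\in E\cap gF}a_s\leq H(\xi_{E\cap gF})\leq\log|X_F|
  \end{align*}
  for every $g$. Summing over $g\in EF^{-1}$ counts each $s\in E$
  exactly $|F|$ times, so
  $|F|\log|X_E|\leq|EF^{-1}|\log|X_F|$. Taking $E=F_n$, we see that
  the limit defining $h(X)$ exists and that
  \begin{align*}
    h(X)=\inf_F\frac{\log|X_F|}{|F|}.
  \end{align*}
  Thus $h$ is an infimum of locally constant functions of $X$, and is
  upper semi-continuous.
\end{proof}

\end{document}
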